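# Exponentially protected Majorana zero modes in quantum optical lattices at arbitrary light-matter coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study Majorana zero modes (MZM) of an open fermionic chain coupled to a quantized cavity mode, without decoupling or eliminating the photon. Suppose that the classical potential of the cavity field has a unique nondegenerate minimum at which the chain is topological. I prove that the full light-matter Hamiltonian then has two ground states of opposite parity, a gap independent of the number of sites $N$, and a splitting below $e^{-cN}$. The light-matter coupling need not be small, and weak short range interactions are allowed. For uniform density coupling this determines the whole phase diagram, with first order boundaries. A cavity coupled to pairs yields a superradiant topological phase at every nonzero coupling.

---

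Ultracold Fermi gases can now be coupled strongly to high-Q cavities [1]. This raises the question of whether the end modes of a Kitaev chain [2] remain protected inside a cavity. Their protection rests on locality, while a single photon mode acts on both ends at once. Caballero-Benitez [3] addressed this with a Hartree-Fock-Bogoliubov decoupling of the cavity interaction. He found numerically that MZM are stabilized by short range pairing, with a fitted mass indicator that decays roughly as $1/N$.

Other work has kept the photon quantized [4–7]. Méndez-Córdoba *et al.* [5] obtained a phase diagram by DMRG. Bacciconi, Andolina and Mora [6] argued for exponential degeneracy by quasi-adiabatic continuation, assuming that the gap stays open, and supported this numerically. The closest proofs I know are those of Lapa and Levin [8] and Yin and Lucas [9]. They treat *weak* long range perturbations of a commuting Hamiltonian, which here means weak coupling near the point $t=\Delta$, $\mu=0$. Granet and Levin [10] found that long range forces outside this class can change the splitting to a stretched exponential.

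Here I prove both the gap and the exponential splitting with a dynamical photon, at any coupling for which the topological phase exists. Large excursions of the field cost an action of order $N$. Along all other field histories the fermions feel only a weak, local, time dependent perturbation, however strong the coupling is.

***The model of a paired fermion chain in a cavity.*** The main example is

$$
\mathcal H=\omega\hat a^\dagger\hat a-\sum_j\big(t\,\hat c_j^\dagger\hat c_{j+1}-\Delta\,\hat c_j\hat c_{j+1}+\mathrm{H.c.}\big)-\mu\sum_j\hat n_j-g_p\sum_j\hat n_j\hat n_{j+1}+\frac{\lambda}{\sqrt N}(\hat a+\hat a^\dagger)\sum_j\hat n_j ,\tag{1}
$$

with open boundaries and $\omega,t,\Delta>0$. This is the Hamiltonian of Ref. [3] together with a nearest neighbor pairing field. That field is obtained in Ref. [3] by decoupling $g_p$, and it can also be induced by a molecular condensate [11]. I take it as given.

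Some source of pairing is needed. At $\Delta=0$ the atom number $\hat N_a$ is conserved, and displacing the mode replaces the coupling exactly by $-\lambda^2\hat N_a^2/(\omega N)$. The cavity then leaves every atomic eigenstate of fixed $\hat N_a$ unchanged. The all-to-all pairing of Ref. [3] comes from decoupling this term, a step I do not take.

***Majorana representation.*** Write $\hat c_j=(\gamma_{2j-1}+i\gamma_{2j})/2$ and fix a range $R_0$. A *local operator of strength $u$* is a Hermitian sum of even Majorana monomials, each supported on at most $R_0$ consecutive indices with coefficient at most $u$, plus a constant at most $uN$. I treat every Hamiltonian

$$
\mathcal H=\omega\hat a^\dagger\hat a+H_0+\hat xV+I,\qquad \hat x=\frac{\hat a+\hat a^\dagger}{2\sqrt N},\tag{2}
$$

where $H_0$ and $V$ are quadratic local operators of any fixed strength, and $I$ is any local operator of strength $u$. Neither translation invariance nor time reversal symmetry is assumed.

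Below, $C$ and $c$ are positive constants that may change from line to line. They never depend on $N$, $u$ or the inverse temperature $\beta$.

Let $E_{\rm cl}(x)=N\omega x^2+\min\operatorname{spec}(H_0+xV)$. There are two hypotheses.

**(A)** For some $|x_*|\le C$ and all real $x$,
$$E_{\rm cl}(x)\ge E_{\rm cl}(x_*)+cN(x-x_*)^2-C.$$

**(B)** Write $H_0+x_*V=\frac14\gamma^Th\gamma+\text{const}$, with $h$ Hermitian and antisymmetric. For fixed $\epsilon,\kappa>0$, the matrix $h$ has exactly two eigenvalues in $(-\epsilon,\epsilon)$. There are real unit vectors $\ell$ and $r$, supported on the left and right halves of the chain, with
$$|\ell_p|\le Ce^{-\kappa p},\qquad |r_p|\le Ce^{-\kappa(2N-p)},\qquad \|h\ell\|,\|hr\|\le Ce^{-\kappa N}.$$

The end operators are $\Gamma_L=\ell\cdot\gamma$ and $\Gamma_R=r\cdot\gamma$.

**Theorem 1.** *Assume (A) and (B). There are $u_0,\mathcal G>0$ such that the following hold for $u\le u_0$ and all large $N$.*

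1. *Each fermion parity sector has a unique ground state $\psi_\pm$, of energy $E_\pm$. All other levels lie at least $\mathcal G$ above both.*
2. *$|E_+-E_-|\le e^{-cN}$.*
3. *$|\langle\psi_-|\Gamma_{L,R}|\psi_+\rangle|^2\ge1-C(u^2+1/N)$, and $\langle\hat a^\dagger\hat a\rangle_\pm/N=x_*^2+O(u+N^{-1/2})$.*
4. *$|\langle O\rangle_+-\langle O\rangle_-|\le e^{-cN}$ for $O=\hat a^\dagger\hat a$, and for every even Hermitian $O$ of norm at most one on $R_0$ consecutive indices.*

*If (A) holds and $h$ has no eigenvalue in $(-\epsilon,\epsilon)$, the ground state is unique and gapped, with the same formula for the photon number.*

To prepare the proof, put $x=x_*+\xi$ and absorb $2N\omega x_*$ into $V$. Up to a constant,

$$
\mathcal H=-\frac{\omega}{4N}\partial_\xi^2+N\omega\xi^2+\tfrac14\gamma^Th\gamma+\xi V+I .
$$

Let $Q=1-\ell\ell^T-rr^T$ and $\eta=Q\gamma$. Insert $\gamma_p=\eta_p+\ell_p\Gamma_L+r_p\Gamma_R$ and use $\Gamma_{L,R}^2=1$. The fermionic part becomes $H_Q=\frac14\eta^Th\eta$ plus a sum of even *vertices*

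$$
w_v(\xi)\,\Gamma_L^{n_L}\Gamma_R^{n_R}\,\eta_{p_1}\cdots\eta_{p_k},\qquad n_L,n_R\in\{0,1\}.
$$

The $k\le R_0$ legs of a vertex lie within $R_0$ of a position $p_v$, and each position carries at most $C$ vertices. After decreasing $\kappa$,

$$
|w_v|\le C\theta\,e^{-\kappa[n_Lp_v+n_R(2N-p_v)]},\qquad \theta=|\xi|+u+e^{-\kappa N}.\tag{3}
$$

Let $H_b(\xi)=H_Q+\xi V_b+I_b$ collect the terms without $\Gamma_{L,R}$. It acts on the bulk Fock space, of dimension $2^{N-1}$. The remainder $B(\xi)$ has norm at most $C\theta$. In the non-topological case I set $Q=1$ and $B=0$.

***The fermions along a photon history.*** For a continuous $\beta$-periodic path $\xi(\tau)$, let $\mathcal U[\xi]$ and $\mathcal U_b[\xi]$ be the time ordered exponentials of $-\int_0^\beta(H_b+B)$ and $-\int_0^\beta H_b$. The total parity is $P=\pm i\Gamma_L\Gamma_RP_b$, where $P_b$ is the bulk parity. Put $\beta_1=K\ln N$, with $K$ a large constant.

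**Lemma.** *There are $\delta,\kappa_1>0$ such that, for $u\le\delta$, $\sup|\xi|\le\delta$, $\beta\ge1$ and large $N$:*

*(a) $\ln(\operatorname{Tr}\mathcal U_b[\xi]/\operatorname{Tr}e^{-\beta H_Q})$ is analytic for complex $\xi$ and complex multiples of $I$ within these bounds. Its modulus is at most $CN\beta$.*

*(b) For constant real $\xi$, $H_b(\xi)$ has a unique ground state, of energy $E_b(\xi)$, and a gap at least $\kappa_1$. Moreover $\ln\operatorname{Tr}e^{-\beta(H_b-E_b)}\le CNe^{-\kappa_1\beta}$.*

*(c) For real $\xi(\tau)$ and $\beta\ge\beta_1$, $|\operatorname{Tr}P\,\mathcal U[\xi]|\le e^{C\beta-cN}\|\mathcal U_b[\xi]\|_1$.*

Parts (a) and (b) follow the method of De Roeck and Salmhofer [12], with a Hölder bound as in Ref. [13]. Part (c) handles the zero modes, whose propagators do not decay in time. For their stability without a cavity, see Ref. [14].

*Proof.* Expand in the vertices around the bulk functionals

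$$
\langle\,\cdot\,\rangle_\sigma=\operatorname{Tr}(P_b^\sigma e^{-\beta H_Q}\,\cdot\,)/Z_\sigma,\qquad Z_\sigma=\operatorname{Tr}P_b^\sigma e^{-\beta H_Q},\qquad\sigma=0,1 .
$$

Both obey Wick's theorem. With $h_Q=QhQ$, the propagator for $0\le\tau\le\beta$ is

$$G(\tau)=2Qe^{-\tau h_Q}\big[1+(-1)^\sigma e^{-\beta h_Q}\big]^{-1}.$$

By (B), $h_Q$ has exponentially decaying entries, and on the range of $Q$ its eigenvalues have modulus at least $\epsilon/2$. Write $G$ as a contour integral around these eigenvalues. The Combes-Thomas bound on the resolvent [15] then gives, for a smaller $\kappa$,

$$|G_{pq}(\tau)|\le Ce^{-\kappa(|p-q|+|\tau|_\beta)},$$

where $|\tau|_\beta$ is the distance on the time circle. Also $Z_0/|Z_1|\le\coth^N(\beta\epsilon/4)\le2$ for $\beta\ge\beta_1$. I use $\sigma=1$ only in that range.

The expectation of the legs of $n$ vertices is a Pfaffian. It is a signed sum, over partitions of the vertices into blocks, of products of connected expectations.

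Multiply the propagators between vertices $i$ and $j$ by $s_{ij}$. The Brydges-Kennedy-Abdesselam-Rivasseau formula [16] writes a connected expectation as a sum over spanning trees $T$. Each term is an average of $\prod_{ij\in T}\partial_{s_{ij}}\mathrm{Pf}$ over positive semidefinite matrices $s$ with unit diagonal. Each derivative removes one propagator, in at most $R_0^2$ ways.

To bound the remaining Pfaffian, write $s_{ij}=e_i\cdot e_j$ with unit vectors $e_i\in\mathbb R^n$. The Pfaffian is a time ordered expectation, in $n$ replicas, of the operators $\sum_ke_{ik}\eta_p^{(k)}$, which have norm at most one. Hölder's inequality for Schatten norms bounds it by $(Z_0/|Z_\sigma|)^n\le2^n$. A connected expectation is therefore at most

$$
2^n\sum_T\prod_{ij\in T}Ce^{-\kappa(|p_i-p_j|+|\tau_i-\tau_j|_\beta)}.\tag{4}
$$

There are $n^{n-2}\le e^nn!$ trees, and the expansion carries a factor $1/n!$. Fix one vertex as a root. Summing over the other vertices and their times costs $(C\theta)^{n-1}$, even if half of each exponent in (4) is held in reserve. Choose $\delta$ so that this series converges.

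The logarithm in (a) is the sum over all blocks of bulk vertices. The sum over the root gives $CN\beta$, which proves (a).

For (b), note that $\partial_\beta^2\ln\operatorname{Tr}e^{-\beta H_b}$ equals the connected correlation $\langle H_b(\beta/2);H_b(0)\rangle$. Its blocks contain two marked vertices at time distance $\beta/2$, so it is at most $CNe^{-\kappa_1\beta}$. Integrating twice from infinity gives

$$\ln\operatorname{Tr}e^{-\beta(H_b-E_b)}\le\ln d+CNe^{-\kappa_1\beta},$$

where $d$ is the ground state degeneracy. Letting $\beta\to\infty$ shows that the gap above the ground space is at least $\kappa_1$. This remains true as $\xi$ and $I$ are scaled to zero, so $d=1$ by continuity.

For (c), take $\sigma=1$ and include the boundary vertices. Blocks made only of bulk vertices are even. They factor out and sum to $\operatorname{Tr}P_b\,\mathcal U_b[\xi]$.

The trace over the end modes has modulus at most $2$. It vanishes unless $\Gamma_L$ occurs an odd number of times, so some block contains $\Gamma_L$ an odd number of times. That block has an even number of $\eta$ legs, and all its vertices are even. Hence it also contains $\Gamma_R$.

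By (3) and (4), the absolute sum $S$ over blocks that contain a boundary vertex is at most $C\beta$. A block containing both $\Gamma_L$ and $\Gamma_R$ spans the chain. The reserved half of the exponents in (3) and (4) then bounds the absolute sum over such blocks by $S_{LR}\le C\beta e^{-\kappa N}$. Thus

$$
|\operatorname{Tr}P\,\mathcal U|\le2\,|\operatorname{Tr}P_b\,\mathcal U_b|\;S_{LR}\,e^{S},
$$

which proves (c). ∎

***Fluctuations of the cavity field.*** Let $W(\xi)=N\omega\xi^2+E_b(\xi)$, and let $W_0$ be the same function for $I=0$. Since $\|B\|\le C(1+|\xi|)$, $W_0$ obeys (A) around $\xi=0$.

By Lemma (a) and Vitali's theorem, $E_b$ is analytic, with derivatives of order $N$. On $|\xi|\le\delta/2$, Cauchy's estimates show that the first two derivatives of $W-W_0$ are $O(uN)$. Also $|W-W_0|\le CuN$ everywhere.

Evaluating (A) at $\xi=\pm N^{-2/5}$ gives $W_0''(0)\ge cN$. Evaluating it at $\xi=\pm N^{-1/2}$ gives $|W_0'(0)|\le C\sqrt N$. For small $u$, we thus have $W''\ge cN$ on a fixed interval around zero, while (A) controls $W$ outside it. Hence $W$ has a minimum $W_*$ at some $\xi_0=O(u+N^{-1/2})$, and

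$$
W(\xi)\ge W_*+cNy^2,\qquad y=\xi-\xi_0 .\tag{5}
$$

The Feynman-Kac formula [17] reads

$$
\operatorname{Tr}P^\sigma e^{-\beta\mathcal H}=\int d\mathbb W\;e^{-N\omega\int\xi^2}\operatorname{Tr}P^\sigma\mathcal U[\xi],\tag{6}
$$

where $\mathbb W$ is the Brownian loop measure with formal weight $e^{-(N/\omega)\int\dot\xi^2}$. The same formula with $\mathcal U_b$ holds for $\mathcal H_b=\mathcal H-B$, acting on the photon and the bulk.

Hölder's inequality gives

$$\ln\|\mathcal U_b\|_1\le\beta^{-1}\int_0^\beta\ln\operatorname{Tr}e^{-\beta H_b(\xi(\tau))}\,d\tau .$$

For $|\xi|\le\delta$, bound the trace by Lemma (b). For $|\xi|>\delta$, bound it by $2^Ne^{-\beta E_b}$; the loss $N\ln2/\beta$ is absorbed by (5). So is the contribution of $\|B\|$ to $\mathcal U$. For $\beta\ge\beta_1$, therefore,

$$
e^{-N\omega\int\xi^2}\max\big(\|\mathcal U\|_1,\|\mathcal U_b\|_1\big)\le e^{-\beta W_*+C\beta}\,e^{-cN\int y^2}.\tag{7}
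$$

The measure $e^{-cN\int y^2}d\mathbb W$ has mass at most one. After normalization, $\sqrt N\,y$ is a periodic Ornstein-Uhlenbeck process whose law does not depend on $N$. Apply the Borell-TIS inequality [18] on each unit time interval. The total contribution to (6) of the paths with $\sup|y|>s$ is then at most

$$
e^{-\beta W_*+C\beta-cNs^2}.\tag{8}
$$

***Spectrum and MZM.*** I first show that $\mathcal H_b$ is gapped. Take $\beta=\beta_1$ or $2\beta_1$, and $s=N^{-2/5}$.

For $\sup|y|\le s$, Lemma (a) applies to $\xi_0+zy$ for all complex $|z|\le\delta/(2s)$. The Taylor expansion of $\ln\operatorname{Tr}\mathcal U_b$ to second order in $y$ thus has error $O(N\beta s^3)=O(N^{-1/6})$.

The Taylor coefficients are thermal correlations of $V_b$ at $\xi_0$. By Lemma (b), excited states have total Gibbs weight below $N^{-5}$ if $K$ is large. Since $\|V_b\|\le CN$, ground state correlations may be used instead. The linear term cancels because $W'(\xi_0)=0$, which leaves

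$$
-N\omega\!\int\!\xi^2+\ln\operatorname{Tr}\mathcal U_b=-\beta W_*-N\omega\!\int\! y^2+\frac12\iint y(\tau)\chi(\tau-\tau')y(\tau')+O(N^{-1/6}).
$$

Here $\chi$ is the $\beta$-periodization of $\sum_{i\ge1}|\langle i|V_b|0\rangle|^2e^{-\Omega_i|\tau|}$, and $\Omega_i\ge\kappa_1$ are the excitation energies of $H_b(\xi_0)$.

Including the kinetic term, the Gaussian action at Matsubara frequency $q$ is $(N/\omega)D(q^2)|y_q|^2$, with

$$
D(z)=z+\omega^2-\sum_i\frac{f_i}{z+\Omega_i^2},\qquad f_i=\frac\omega N\,\Omega_i|\langle i|V_b|0\rangle|^2 .
$$

This is the usual polariton kernel [19]. Second order perturbation theory and (5) give $D(0)=\omega W''(\xi_0)/2N\ge c$. Hence $D(q^2)\ge q^2+c$, and the Gaussian integrand also obeys the bound (7). By (8), the restriction $\sup|y|\le s$ can be imposed in (6) and then lifted in the Gaussian integral, at negligible cost.

Let $\mathsf M$ be the symmetric matrix with diagonal $(\omega^2,\Omega_1^2,\Omega_2^2,\dots)$, bordered by the entries $\sqrt{f_i}$ in its first row and column. Call its eigenvalues $\omega_0^2\le\omega_1^2\le\cdots$. Then

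$$D(z)=\prod_j(z+\omega_j^2)\Big/\prod_i(z+\Omega_i^2).$$

From $D(0)>0$ we have $\sum_if_i/\Omega_i^2\le\omega^2$. This gives $0<D'(z)\le1+4\omega^2/\kappa_1^2$ for $z\ge-\kappa_1^2/2$. Together with $D(0)\ge c$, it implies $\omega_0\ge c$.

The Gaussian integral equals

$$
\frac{\prod_i2\sinh(\beta\Omega_i/2)}{\prod_j2\sinh(\beta\omega_j/2)}=e^{-\beta E_{\rm zp}}\big[1+O(e^{-\beta\omega_0})\big],\qquad E_{\rm zp}=\frac12\Big(\sum_j\omega_j-\sum_i\Omega_i\Big).
$$

The error estimate uses the interlacing $\omega_0\le\Omega_1\le\omega_1\le\cdots$, so it does not depend on the number of levels. Since $D(q^2)\le q^2+\omega^2$, we also have $E_{\rm zp}\le\omega/2$. For $K$ large, at both values of $\beta$,

$$
\operatorname{Tr}e^{-\beta\mathcal H_b}=e^{-\beta(W_*+E_{\rm zp})}\big[1+O(N^{-1/6})\big].\tag{9}
$$

By (9), the Gibbs weights $\pi_k$ of $\mathcal H_b$ at $\beta_1$ satisfy $\sum_k\pi_k^2=1-O(N^{-1/6})$. The largest weight is at least this sum, so all others are $O(N^{-1/6})$. Since $\beta_1=K\ln N$, $\mathcal H_b$ has a unique ground state and a gap at least $1/(7K)$. Its ground energy lies in $[W_*,W_*+\omega]$.

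Now restore the end modes. Each parity sector carries one copy of $\mathcal H_b$. Using (5) and $|y|\le N^{-1/2}(1+Ny^2)$,

$$
\pm B\le C(u+N^{-1/2})\,(1+\mathcal H_b-W_*).
$$

For small $u$ and large $N$, the min-max principle gives statement 1 with $\mathcal G=1/(8K)$. With $B=0$, the same argument settles the non-topological case.

The same inequalities bound $N\langle y^2\rangle_\pm$ and the photon kinetic energy by $C$. This gives the photon number in statement 3. They also give

$$\|(\mathcal H-E_+)\Gamma_L\psi_+\|=\|[B,\Gamma_L]\psi_+\|\le C(u+N^{-1/2}).$$

The unit vector $\Gamma_L\psi_+$ is odd, so the gap bounds its component orthogonal to $\psi_-$ by $C(u+N^{-1/2})$. The same holds for $\Gamma_R$, which completes statement 3.

***The splitting of the edge modes.*** Use (6) with $\sigma=1$. For paths with $\sup|y|\le\delta/2$, apply Lemma (c) and then (7). For all other paths, apply (8). For every $\beta\ge\beta_1$,

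$$
|\operatorname{Tr}Pe^{-\beta\mathcal H}|\le e^{-\beta W_*+C\beta-cN}.\tag{10}
$$

Let $E_0=\min E_\pm\le W_*+C$. By (7), $\operatorname{Tr}e^{-\beta_1(\mathcal H-E_0)}\le N^C$. The levels above the doublet therefore contribute at most $N^Ce^{-\mathcal G\beta}$ to $\operatorname{Tr}e^{-\beta(\mathcal H-E_0)}$. It follows that

$$
1-e^{-\beta|E_+-E_-|}\le e^{C\beta-cN}+N^Ce^{-\mathcal G\beta}.
$$

Choose $\beta=cN/(2C)$, with the constants of the first term. Both terms are then exponentially small in $N$, which proves statement 2. This choice of $\beta$ absorbs the loss $e^{C\beta}$ from taking absolute values, so the path weights need not be positive.

For statement 4, add $zO$ to $\mathcal H$ with real $|z|\le1/N$. The hypotheses persist with uniform constants, after halving $u_0$. For $O=\hat a^\dagger\hat a$ this holds because $E_{\rm cl}$ changes by at most $x^2$.

The splitting $f(z)=E_+(z)-E_-(z)$ is thus at most $e^{-cN}$ in modulus. The eigenvalue equation gives $\|O\psi_\pm\|\le CN$, so the gap gives $|f''|\le CN^2$. Taylor's formula at $z=e^{-cN/2}$ yields $|f'(0)|\le CN^2e^{-cN/2}$. Finally, $f'(0)=\langle O\rangle_+-\langle O\rangle_-$. Theorem 1 is proved. ∎

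***The Majorana window.*** I now verify the hypotheses for (1). Define $U=\lambda^2/\omega$, $m=\mu+U$, and

$$
F(\nu)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,|\nu+2t\cos k+2i\Delta\sin k|,\qquad \Phi(\nu)=\frac{\nu^2}{2}-UF(\nu),
$$

$$
U_c=\inf_{\nu>0}\frac{\nu^2}{2[F(\nu)-F(0)]}.
$$

**Theorem 2.** *Let $\lambda\ne0$ in (1). For $U<U_c$, let $m_c>0$ be the slope of the common tangent that touches $\Phi$ on both sides of $\nu=2t$.*

- *If $U<U_c$ and $|m|<m_c$, statements 1–4 of Theorem 1 hold.*
- *If $U<U_c$ and $|m|>m_c$, or if $U\ge U_c$ and $m\neq0$, the ground state is unique and gapped.*

*Both conclusions hold for large $N$ and for $|g_p|$ below a positive threshold, which depends on the other parameters but not on $N$. At $g_p=0$, the limiting photon number per site jumps across every boundary.*

*Proof.* Put $\nu=\mu-2\lambda x$. Closing the chain into a ring and replacing the momentum sum by an integral each cost $O(1)$, uniformly in $\nu$. Hence

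$$
E_{\rm cl}=\frac{N}{2U}\,[\Phi(\nu)-m\nu]+\text{const}+O(1).
$$

So (A) holds whenever $\Phi-m\nu$ has a unique global minimum and that minimum is nondegenerate.

The function $F$ is even and $C^1$. To compute $F''$, use $|w|=\frac14\int_0^{2\pi}|\mathrm{Re}(e^{-i\phi}w)|\,d\phi$. At fixed $\phi$, the part that depends on $k$ has an arcsine distribution. Therefore

$$
F''(\nu)=\frac2\pi\int_0^{\pi/2}\frac{\cos^2\phi\;d\phi}{\sqrt{(4t^2-\nu^2)\cos^2\phi+4\Delta^2\sin^2\phi}},
$$

where only angles with a positive radicand contribute. Let $\rho=\sqrt{|4t^2-\nu^2|}/2\Delta$. Substitute $\tan\phi=\rho\,\mathsf h(s)$, with $\mathsf h=\sinh$ for $|\nu|<2t$ and $\mathsf h=\cosh$ for $|\nu|>2t$. This gives

$$
F''(\nu)=\frac1{\pi\Delta}\int_0^\infty\frac{ds}{[1+\rho^2\mathsf h(s)^2]^{3/2}} .\tag{11}
$$

Thus $\Phi''$ decreases strictly on $[0,2t)$, increases strictly on $(2t,\infty)$, and tends to $-\infty$ at $2t$. No local minimum of $\Phi-m\nu$ lies at $\pm2t$. None is degenerate, because $\Phi''<0$ on one side of each of its zeros. Each of the three intervals separated by $\pm2t$ contains at most one local minimum.

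By symmetry, take $m\ge0$. For $m>0$ the global minimizers are nonnegative. At $m=0$, the definition of $U_c$ makes $\nu=0$ the unique minimizer when $U<U_c$. For $U>U_c$ there is an *outer* minimizer, with $\nu>2t$, since the only possible inner one is $\nu=0$. By continuity there is an outer one at $U=U_c$ as well.

An outer point that is a global minimizer at some $m$ beats every inner point at all larger $m$. For large $m$ the minimizer is outer. For $U<U_c$ there is therefore a single crossing $m_c>0$, and for $U\ge U_c$ the minimizer is outer for all $m>0$.

At each boundary the minimizer $\nu_*$ jumps. Stationarity gives $x_*=-\lambda[1+F'(\nu_*)]/2\omega$, which has a fixed sign. So $x_*^2$ jumps too.

It remains to check (B). The eigenvalues of $h$ are plus and minus the singular values of the tridiagonal matrix $A$ with $A_{jj}=\nu_*$, $A_{j+1,j}=t+\Delta$ and $A_{j,j+1}=t-\Delta$. If $|\nu_*|>2t$, the symmetric part of $A$ bounds them below by $|\nu_*|-2t$.

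If $|\nu_*|<2t$, the polynomial $b(z)=t+\Delta+\nu_*z+(t-\Delta)z^2$ has no zero in the closed unit disk. The Taylor coefficients of $z/b(z)$ decay exponentially and solve the left zero mode recursion. Truncated and normalized, they give $\ell$, and reflection gives $r$.

Deleting the first row and last column of $A$ leaves $b(\mathsf S)$, with $\mathsf S$ the nilpotent shift. Its inverse has norm at most $1/\min_{|z|=1}|b|$. So all singular values of $A$ but one are at least $\min_{|z|=1}|b|>0$. Theorem 1 now applies, with $I=-g_p\sum_j\hat n_j\hat n_{j+1}$. ∎

At $\Delta=t$, this common tangent construction and its first order jump are known from the Dicke-Ising chain [20]. It gives $U_c\simeq3.35\,t$, which exceeds the bare gap $2t$. For $t=0.6\,\omega$ this is $\lambda_c\simeq1.42\,\omega$, close to the value $1.39\,\omega$ found for $N=100$ in Ref. [5]. The transitions described there as second order are first order in the large $N$ limit.

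***Pairing from the cavity alone.*** A cavity can supply the pairing if it couples to pairs. In (1), set $\Delta=0$ and replace $\sum_j\hat n_j$ in the last term by $\sum_j(\hat c_j\hat c_{j+1}+\mathrm{H.c.})$.

**Theorem 3.** *Let $\lambda>0$ and $|\mu|<2t$, and let $|g_p|$ be small enough. For large $N$, this model has four lowest levels, two of each parity, within $e^{-cN}$ of each other. A gap independent of $N$ lies above them, and their photon numbers are of order $N$.*

*Proof.* The model is invariant under $x\to-x$, $\hat c_j\to i\hat c_j$. Up to a constant and an error $O((1+|x|)/N)$, the classical energy per site is

$$
\omega x^2-\frac12\int_{-\pi}^{\pi}\frac{dk}{2\pi}\sqrt{(\mu+2t\cos k)^2+16\lambda^2x^2\sin^2k}.
$$

As a function of $x^2$, it has a positive second derivative, slope $-\infty$ at zero and slope $\omega$ at infinity. So (A) holds on $x\ge0$ with some $x_*>0$. Hypothesis (B) holds as above, with $\Delta=2\lambda x_*$.

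Impose a Dirichlet condition at $x=0$. With $\delta<x_*$, the proof of Theorem 1 applies on $x>0$ without change, since the condition only removes paths already covered by (8). By symmetry, each parity sector then has a doubly degenerate lowest Dirichlet level and a gap above it. These levels agree between the sectors to within $e^{-cN}$.

Now remove the condition. In each sector, min-max gives $E_i\le E_i^D$ for the ordered eigenvalues.

For the converse, let $\psi$ be a normalized eigenfunction with energy $E\le W_*+C$. Let $\mathcal V(x)$ be the lowest eigenvalue of all terms of $\mathcal H$ other than the photon kinetic energy. By (5) and symmetry,

$$\mathcal V(x)\ge W_*+cN(|x|-x_*-\xi_0)^2-C .$$

For $\varphi=\varepsilon\,(x_*/2-|x|)_+$, Agmon's identity [21] gives

$$
\int\Big(\mathcal V-E-\frac{\omega N}{4}\varphi'^2\Big)e^{2N\varphi}\|\psi(x)\|^2dx\le0 .
$$

For small $\varepsilon$, the bracket is at least $1$ on $|x|\le x_*/2$. Elsewhere it is at least $-C$, and $\varphi=0$. Thus $\psi$ has weight at most $e^{-cN}$ in $|x|\le x_*/4$.

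Cut the eigenfunctions off smoothly inside that region. Their overlaps, and their energies measured from $W_*$, change by $O(e^{-cN})$. Min-max then gives $E_i^D\le E_i+O(e^{-cN})$ for each $i\le3$ with $E_i\le W_*+C$. This proves the statements on the spectrum. The bound on $\mathcal V$ gives the photon numbers. ∎

In summary, a quantized cavity mode preserves the Majorana doublet, its gap and its exponential protection throughout the topological window. The roughly $1/N$ mass of Ref. [3] has no counterpart in the exact splitting of (1). The light reveals the phase through a jump in the photon number, while its mean intensity distinguishes the two parity states only by an exponentially small amount.

For experiments with $^6$Li or $^{40}$K, the limits of these results matter. They concern a lossless cavity and large $N$, and I have not estimated the constants or the size at which the asymptotics sets in. The short range interaction must be weak, and the phase boundaries themselves are excluded. The pairing is either a given field or supplied by the cavity; I do not claim that $g_p$ alone generates it.
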